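\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{The Optimal Weak Quantum Oblivious Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect all-or-nothing (Rabin) oblivious transfer cannot be built from quantum
communication alone, but weak versions of it can. In this paper we determine how
secure they can be. For every probability $p$ of receiving the bit, we find the
exact trade-off between the cheating probabilities of the two parties, over all
perfectly correct protocols with finitely many messages. For $p=1/2$ the optimal
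cheating advantage is $(48+2\sqrt2)/41\approx1.2397$, while the best previous
lower bound was $1.2153$. Our protocol uses one qubit and a classical reply,
preceded when necessary by a weak coin flip. We also find the exact trade-off
under the definition of Cheong, Hsieh and Koshiba, and extend the main result to
longer messages.

\noindent
{\bf Keywords:} quantum oblivious transfer, Rabin OT, optimal cheating
probabilities, information theoretic security
\end{abstract}

\section{Introduction}
Oblivious transfer (OT) lets one party hand data to another without learning
what was delivered, and it suffices for all secure two-party computation
\cite{kilian}. In the version of Rabin \cite{rabin}, Alice holds a bit $x$ and
Bob obtains it with probability $p$. Alice should not know whether he obtained
it, and Bob should not be able to learn more. Classically this task is
equivalent to the 1-out-of-2 OT of \cite{egl}, as shown in \cite{crepeau}. The
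reduction consumes many instances, so it does not carry exact security bounds
from one task to the other.

Quantum communication does not make bit commitment or OT perfectly secure
\cite{mayers,lo}. It does allow protocols in which neither party can cheat with
certainty. One then asks for the best pair of cheating probabilities.

\subsection{The background of quantum Rabin OT}
In 2010, Cheong, Hsieh and Koshiba \cite{chk} defined a weak Rabin OT (WROT) and
built it from the two non-orthogonal states of the B92 scheme \cite{b92}. Their
protocol, and variants with mixed states, were later studied in a setting where
Bob monitors the statistics of many runs \cite{stroh,peat}.

For a single run, the usual measures are the probability $A$ that a cheating
Alice guesses whether Bob received the bit, and the probability $B$ that a
cheating Bob guesses $x$. The protocol of \cite{chk} has $A=1$. For $p=1/2$,
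Bansal and Sikora \cite{bs} brought both numbers below $1$. Andersson, Bansal,
Peat, Sikora and Wu \cite{abpsw} reached $(A,B)=(3/4,\cos^2\frac\pi8)$ with the
entangled qutrit protocol of \cite{cks}. They also introduced the \emph{cheating
advantage} $\gamma=\max(2A,4B/3)$, which compares $A$ and $B$ with their ideal
values. They achieved $\gamma\approx1.2397$ with the help of weak coin flipping,
and proved that $\gamma\ge1.097$ for every protocol.

The strongest limits so far are due to H\"anggi and Winkler \cite{hw}. For
$p=1/2$ they prove $A+B\ge3/2$ and $A(2B-1)\ge1/2$, and the latter gives
$\gamma\ge(1+\sqrt7)/3\approx1.2153$. Their best achievable curve is the broken
line through
\begin{equation}\label{eq:line}
(A,B)=(\tfrac12,1),\qquad(\tfrac34,\cos^2\tfrac\pi8),\qquad(1,\tfrac34).
\end{equation}
Their lower bounds meet it only at its two classical endpoints, and they leave
the optimal trade-off as an open problem.

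\subsection{Our contribution}
We solve this problem, for every $p\in(0,1)$. Let $D=2B-1$. Since Alice can
always guess the likelier event, her error probability $\eps$ ranges over
$0\le\eps\le\min(p,1-p)$. Throughout the paper we write
\[
m=p-\eps,\qquad s=1-2\eps,
\]
and for a parameter $k\ge0$ we define
\begin{equation}\label{eq:R}
R(g)=\frac{m+\eps g^2-k(g-1)^2}{s+\eps g^2},\qquad
\Phi=\max_{1\le g\le\sqrt2}R(g).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<p<1$, $0\le\eps\le\min(p,1-p)$ and $k=\min(\eps,m)$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there is a Rabin OT protocol with
$A\le1-\eps+\delta$ and $D\le\Phi+\delta$.
\item[(b)] Every Rabin OT protocol with $A\le1-\eps$ has $D\ge\Phi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:half}
For $p\le1/2$ we have $\Phi=p+\eps-(3-2\sqrt2)\min(\eps,p-\eps)$. For $p=1/2$
the optimal trade-off is the broken line \eqref{eq:line}, and the infimum of
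$\gamma$ is $(48+2\sqrt2)/41$.
\end{corollary}

So at $p=1/2$ the known curve is optimal, and what is new there is the lower
bound. For general $p$ we also need a new protocol. It runs the B92 idea
backwards: Bob sends the qubit, and sometimes replaces it with a decoy. For
$p\ge1/\sqrt2$ this two-message protocol is exactly optimal by itself, with no
entanglement and no quantum memory. It also reaches the corner of
\eqref{eq:line}. In the other cases we precede it by a weak coin flip.

We prove two further results. Theorem~\ref{thm:wrot} gives the exact optimum for
the WROT definition of \cite{chk}, which restricts Alice in every run and not
only on average. Theorem~\ref{thm:long} treats messages with $d$ possible values.

Several ingredients come from earlier work. Balancing protocols by weak coin
flipping is from \cite{ck,cgs}, and was applied to Rabin OT in \cite{abpsw}.
Reversing the direction of the quantum message was used for XOR OT in
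\cite{xor}. The lower bound starts from Kitaev's semidefinite programs
\cite{kitaev,abdr,mochon}, and its case $g=1$, $p=1/2$ is the product bound of
\cite{hw}. The new step is to evaluate a mixture of Kitaev's product and one of
its factors with the measurement of Fuchs and Caves \cite{fc}.

\section{The optimal Rabin OT protocol}
\subsection{Definition}\label{sec:def}
A protocol has finitely many messages and finite-dimensional registers, and the
parties share nothing in advance. A cheating party is limited only by quantum
mechanics. The message takes $d$ values, where $d=2$ unless we say otherwise.
\begin{enumerate}
\item Honest Alice has a uniformly random input $x\in\mathbb Z_d$.
\item If both parties are honest, then for each $x$ Bob outputs $x$ with
probability $p$ and $\bot$ with probability $1-p$.
\item $A$ is the supremum, over the strategies of Alice, of the probability that
she correctly guesses whether honest Bob outputs a message or $\bot$. If he
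aborts, she fails.
\item $B$ is the supremum, over the strategies of Bob, of the probability that
he guesses the input of honest Alice. We put $D=(dB-1)/(d-1)$.
\end{enumerate}
As in \cite{chk,abpsw,hw}, Bob's guess counts whether or not Alice notices his
cheating. Our protocols never abort, so the results are the same if aborting is
forbidden.

\subsection{The one-qubit construction}\label{sec:qubit}
Let $0<\eps<p$ and $p+\eps\le1$, so that $0<m\le s$. Let $k=\min(\eps,m)$. For
$r,b\in\{0,1\}$ define
\[
\ket{\phi_r}=\frac{\sqrt\eps\,\ket0+(-1)^r\sqrt s\,\ket1}{\sqrt{1-\eps}},\qquad
\ket{w_b}=\sqrt{\frac k{2\eps}}\,\ket0+(-1)^b\sqrt{\frac k{2s}}\,\ket1 .
\]
\begin{enumerate}
\item With probability $\eps$, Bob sets $r=\bot$ and sends the decoy $\ket0$.
Otherwise he picks a uniform bit $r$ and sends $\ket{\phi_r}$.
\item Alice measures the qubit with the POVM whose elements are $\proj{w_0}$,
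$\proj{w_1}$ and
\[
M_{\rm clear}=\Big(1-\frac k\eps\Big)\proj0+\frac{m-k}s\proj1,\qquad
M_{\rm void}=\Big(1-\frac ms\Big)\proj1 .
\]
On outcome $b$ she replies $(\mathsf{masked},x\oplus b)$. On the other two
outcomes she replies $(\mathsf{clear},x)$ and $\mathsf{void}$, respectively.
\item Bob treats a malformed reply as $\mathsf{void}$. His output is:
\begin{center}
\begin{tabular}{c|ccc}
 & $(\mathsf{masked},z)$ & $(\mathsf{clear},z)$ & $\mathsf{void}$\\ \hline
$r\in\{0,1\}$ & $z\oplus r$ & $z$ & $\bot$\\
$r=\bot$ & $\bot$ & $\bot$ & $0$
\end{tabular}
\end{center}
\end{enumerate}

The four operators are positive and sum to the identity. We have
$\langle w_b|\phi_r\rangle=0$ for $b\ne r$, and $M_{\rm void}\ket0=0$. Hence
between honest parties a masked bit is decoded correctly, and the last entry of
the table never occurs. Bob receives $x$ with probability
\[
(1-\eps)\big(1-\bra{\phi_r}M_{\rm void}\ket{\phi_r}\big)=1-\eps-(s-m)=p .
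\]
The definition in \cite{chk} also asks that an honest Bob who outputs $\bot$
learn nothing about $x$. For this, $z$ can be sent as a basis state that such a
Bob discards unread. This does not affect the analysis below.

\subsection{Security properties}
\begin{lemma}\label{lem:qubit}
The one-qubit protocol has $A=1-\eps$ and $D\le\sup_{g\ge0}R(g)$.
\end{lemma}

\begin{proof}
We begin with a cheating Alice. In each column of the table exactly one entry is
$\bot$. So whatever she replies, guessing whether Bob outputs $\bot$ is the same
as guessing whether $r=\bot$. Her only information is the qubit. Weighted by
their probabilities, its states in the two cases are $\eps\proj0$ and
$\eps\proj0+s\proj1$. By Helstrom's formula \cite{helstrom},
$A=(1+s)/2=1-\eps$.

Now let Bob cheat. We may assume that he prepares a pure state
$\ket0\ket{\alpha_0}+\ket1\ket{\alpha_1}$ and sends the first qubit. Write
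\begin{equation}\label{eq:param}
\|\alpha_0\|^2=\frac{\eps g^2}{s+\eps g^2},\qquad
\|\alpha_1\|^2=\frac s{s+\eps g^2},
\end{equation}
with $g\ge0$; the case $\alpha_1=0$ is the limit $g\to\infty$. His value of $D$
is at most the trace distance between his final states for $x=0$ and $x=1$. This
is a sum over the three kinds of reply. A void reply contributes nothing. A
clear reply contributes its probability,
\[
\frac{(\eps-k)g^2+m-k}{s+\eps g^2}.
\]
After outcome $b$, Bob holds the unnormalized vector
$\ket{\beta_b}=\sqrt{k/(2\eps)}\ket{\alpha_0}+(-1)^b\sqrt{k/(2s)}\ket{\alpha_1}$.
So the two masked replies together contribute
\[
\big\|\proj{\beta_0}-\proj{\beta_1}\big\|_1
=\frac k{\sqrt{\eps s}}\big\|\ket{\alpha_0}\bra{\alpha_1}
+\ket{\alpha_1}\bra{\alpha_0}\big\|_1\le\frac{2kg}{s+\eps g^2}.
\]
The two contributions add up to at most $R(g)$.
\end{proof}

\subsection{Adding a weak coin flip}
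The supremum in Lemma~\ref{lem:qubit} may be attained beyond $\sqrt2$. We repair
this with the following theorem of Mochon \cite{mochon}, in the unbalanced form
of Chailloux and Kerenidis \cite{ck}. For all $\lambda_0\in(0,1)$ and $\eta>0$
there are a number $\lambda$ with $|\lambda-\lambda_0|\le\eta$ and a finite
quantum protocol with these properties. Honest parties agree on a winner, who is
Bob with probability $\lambda$. Honest Alice accepts a cheating Bob as the winner
with probability at most $\lambda+\eta$. Honest Bob accepts a cheating Alice as
the winner with probability at most $1-\lambda+\eta$. A party who detects
cheating declares itself the winner.

Dividing $p$, $\eps$ and $k$ by $\lambda$ turns $R$ into
\[
R_\lambda(g)=\frac{m+\eps g^2-k(g-1)^2}{\lambda-2\eps+\eps g^2}
=1-\frac{\lambda-p-\eps+k(g-1)^2}{\lambda-2\eps+\eps g^2}.
\]

\begin{lemma}\label{lem:coin}
Let $0<\eps<p$, $p+\eps\le1$ and $k>0$. Suppose that for each
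$\lambda\in[p+\eps,1]$ there is a protocol $\mathcal P_\lambda$ with receiving
probability $p/\lambda$, $A\le1-\eps/\lambda$ and
$D\le\sup_{g\ge0}R_\lambda(g)$. Then for each $\delta>0$ there is a protocol
with receiving probability $p$, $A\le1-\eps+\delta$ and $D\le\Phi+\delta$.
\end{lemma}

\begin{proof}
The derivative $R_\lambda'(g)$ has the sign of
\[
\Delta_\lambda(g)=\eps g(\lambda-p-\eps)-k(g-1)(\lambda-2\eps+\eps g).
\]
This is a concave quadratic in $g$, with $\Delta_\lambda(0)>0$ and
$\Delta_\lambda(1)\ge0$. It therefore has a unique positive root
$g_\lambda\ge1$, where $R_\lambda$ attains its maximum. The root is continuous
in $\lambda$, and $g_{p+\eps}=1$.

If $g_1\le\sqrt2$, then $\mathcal P_1$ already has $D\le\Phi$. Otherwise there
is $\lambda_0\in(p+\eps,1)$ with $g_{\lambda_0}=\sqrt2$, and
\begin{equation}\label{eq:lam}
\lambda_0R_{\lambda_0}(g_{\lambda_0})=m+2\eps-k(\sqrt2-1)^2=R(\sqrt2)=\Phi .
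\end{equation}
Run the coin flip with a small $\eta$, so that $\lambda\in[p+\eps,1]$. If Alice
wins, nothing more is sent and Bob outputs $\bot$. If Bob wins, the parties run
$\mathcal P_\lambda$ with fresh registers. The receiving probability is exactly
$p$.

Whatever a cheater holds after the coin flip is independent of the honest
party's input and fresh registers. So the bounds for $\mathcal P_\lambda$ apply
to the second stage. Honest Bob enters that stage with probability at least
$\lambda-\eta$, which gives
\[
A\le1-(\lambda-\eta)\eps/\lambda\le1-\eps+\eta .
\]
Honest Alice enters it with probability at most $\lambda+\eta$, and otherwise
she reveals nothing about $x$. Hence $D\le(\lambda+\eta)R_\lambda(g_\lambda)$.
By \eqref{eq:lam} and continuity, this tends to $\Phi$ as $\eta\to0$.
\end{proof}

Lemmas \ref{lem:qubit} and \ref{lem:coin} prove Theorem~\ref{thm:main}(a) for
$0<\eps<p$. The cases $\eps=0$ and $\eps=p$ follow because $\Phi$ is continuous
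in $\eps$.

The proof also tells us which case occurs. With $\kappa=1-1/\sqrt2$, the number
$\Delta_1(\sqrt2)$ has the sign of
\begin{equation}\label{eq:sign}
\eps(1-p-\eps)-k\kappa(1-2\kappa\eps).
\end{equation}
If \eqref{eq:sign} is nonnegative, then $\Phi=R(\sqrt2)$. If it is nonpositive,
no coin flip is needed. The latter holds for all $p\ge1/\sqrt2$, since then
$k=\eps$ and $1-p-\eps\le\kappa-\eps\le\kappa(1-2\kappa\eps)$.

\begin{proof}[Proof of Corollary~\ref{cor:half}, given Theorem~\ref{thm:main}]
By continuity assume $0<\eps<p\le1/2$. Then $1-p-\eps\ge\frac12-\eps$ and
$k\le\min(\eps,\frac12-\eps)$. So \eqref{eq:sign} is nonnegative provided that
\[
\kappa(1-2\kappa\eps)\le\max(\eps,\tfrac12-\eps)=\tfrac14+|\eps-\tfrac14| .
\]
This is true because the left side equals $\frac14$ at $\eps=\frac14$ and has
slope $-2\kappa^2\in(-1,0)$. Thus $\Phi=R(\sqrt2)$, which is the stated formula.

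For $p=1/2$ the formula gives \eqref{eq:line}. Expression \eqref{eq:sign}
vanishes at the corner $\eps=1/4$, so no coin flip is needed there. The trade-off
is decreasing, and the infimum of $\gamma$ is found where $A=\gamma/2$ and
$B=3\gamma/4$. This point lies on the first segment,
$B+(2-\sqrt2)A=2-1/\sqrt2$, and gives
$\gamma=(8-2\sqrt2)/(7-2\sqrt2)=(48+2\sqrt2)/41$.
\end{proof}

\section{Two more optimal protocols}
\subsection{The WROT construction}
The WROT of \cite{chk} has two parameters. The sender's advantage is at most $v$
if, for every strategy of Alice and every final view of hers that has positive
probability, the conditional probability that Bob outputs $\bot$ is within $v$
of $1-p$. The receiver's advantage is $u=B-(1+p)/2=(D-p)/2$.

\begin{theorem}\label{thm:wrot}
Let $v>0$, $l=\max(0,p-v)$, $h=\min(1,p+v)$ and
\[
D_v=1-\Big(1-\frac ph\Big)\frac{\sqrt h-\sqrt l}{\sqrt h+\sqrt l}.
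\]
\begin{enumerate}
\item[(a)] A one-message protocol has sender's advantage at most $v$ and
$D=D_v$.
\item[(b)] Every protocol with sender's advantage at most $v$ has $D\ge D_v$.
\end{enumerate}
\end{theorem}

For $v\le\min(p,1-p)$ the formula reads $D_v=(v+\sqrt{p^2-v^2})/(p+v)$. At
$p=1/2$ the protocol of \cite{chk} has $v=1/2$ and
$u=(\sqrt3-1)/4\approx0.183$. Theorem~\ref{thm:wrot} gives, for instance,
$v=2/5$ together with $u=5/36\approx0.139$.

\begin{proof}[Proof of (a)]
Put $a=(h-l)/(h+l)$ and $w=(1-p/h)/a$. The condition $w\le1$ is equivalent to
$p\ge2hl/(h+l)$. It is clear if $l=0$, and otherwise it follows from
$p\ge(h+l)/2$.

With probability $1-w$ Alice sends $\ket x$. With probability $w$ she sends
$\ket{\psi_x}$, where $\langle\psi_0|\psi_1\rangle=a$. A classical tag says
which. With probability $1-h$ Bob discards the qubit and outputs $\bot$, a device
also used in \cite{stroh,peat}. Otherwise he reads $\ket x$, or he measures
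$\ket{\psi_x}$ unambiguously as in \cite{chk}, with the element
$\proj{\psi_{1-y}^\perp}/(1+a)$ for the output $y$. He receives $x$ with
probability $h(1-wa)=p$.

The POVM element for ``Bob outputs a bit'' is $hI$ under the first tag. Under
the second it has eigenvalues $h$ and $h(1-a)/(1+a)=l$. Conditioned on any view
of Alice the message is in some state, so Bob outputs a bit with probability in
$[l,h]$. Finally, Helstrom's formula gives $D=1-w+w\sqrt{1-a^2}$. This equals
$D_v$, because $(1-\sqrt{1-a^2})/a=(\sqrt h-\sqrt l)/(\sqrt h+\sqrt l)$.
\end{proof}

\subsection{Longer messages}
For $d$ possible messages only the value of $k$ changes.

\begin{theorem}\label{thm:long}
Let $d\ge2$, $0\le\eps\le\min(p,1-p)$ and $\theta=\eps/p$. Define $\Phi$ by
\eqref{eq:R} with $k=\frac d{d-1}\cdot\frac{\eps m}p$.
\begin{enumerate}
\item[(a)] Suppose that $\theta\in\{\frac1d,\dots,\frac{d-1}d\}$ or that
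$\theta(1-\theta)>\frac1d$. Then for every $\delta>0$ there is a protocol with
$A\le1-\eps+\delta$ and $D\le\Phi+\delta$.
\item[(b)] Every protocol with $A\le1-\eps$ has $D\ge\Phi$.
\end{enumerate}
\end{theorem}

For $d\ge5$, part (a) covers every $\theta\in[2/d,1-2/d]$. For $d\ge3$ and
$p\le1/2$ we have $k\le\frac32\eps(1-2\eps)\le3\eps(1-p-\eps)$ and $3\kappa<1$.
So \eqref{eq:sign} is nonnegative, and the bound becomes
\[
B\ge\frac{(p+(\sqrt2-1)\eps)^2}p+\frac{1-p-\eps}d .
\]
We shall use the identity
\begin{equation}\label{eq:id}
\frac{(m+\eps g)^2}p-\frac{m+\eps g^2}d
=\Big(1-\frac1d\Big)\big(m+\eps g^2-k(g-1)^2\big),
\end{equation}
which follows from $p(m+\eps g^2)-(m+\eps g)^2=\eps m(g-1)^2$.

\begin{proof}[Proof of (a)]
We need a space $\mathbb C^t$ with a projector $Q$ and a projective measurement
$\{F_b\}_{b\in\mathbb Z_d}$ such that $F_bQF_b=\theta F_b$ for all $b$. If
$\theta=j/d$, take $t=d$, let $Q$ project on $j$ standard basis vectors, and
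let $\{F_b\}$ be the Fourier basis.

If $\theta(1-\theta)>1/d$, then $d\ge5$, and by continuity we may decrease
$\eps$ slightly to make $\theta$ rational. Kruglyak, Rabanovich and Samoilenko
\cite{krs} show that for $d\ge5$ and every rational $\alpha$ with
$\alpha^2-d\alpha+d\le0$ there are $d$ projectors $P_b$ on a finite-dimensional
space with $\sum_bP_b=\alpha I$. Take $\alpha=1/\theta$. The map
$W:\xi\mapsto(\sqrt\theta P_b\xi)_b$ is an isometry into the direct sum of the
ranges of the $P_b$. Let $Q=WW^\dagger$, and let $F_b$ project on the $b$th
summand.

In both cases $\Tr Q=\theta t$. Put $K=Q+\sqrt{m/s}\,(I-Q)$. Bob picks
$r\in\mathbb Z_d\cup\{\bot\}$ and sends a state. The probability of $r$ times
this state is
\[
\omega_\bot=\frac pt\,Q,\qquad\omega_r=\frac pt\,K^{-1}F_rK^{-1}\quad(r\in\mathbb Z_d).
\]
Here $\Tr\omega_\bot=\eps$, and $\sum_{r\ne\bot}\omega_r-\omega_\bot$ is positive
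with trace $s$, so the traces sum to $1$. Alice measures with the elements
$KF_bK$ and $I-K^2$. She replies $(\mathsf{masked},x+b)$ or $\mathsf{void}$,
respectively. Bob follows the table of Section~\ref{sec:qubit}, with $z-r$ in
place of $z\oplus r$. We have $\Tr(KF_bK\omega_r)=\frac pt\Tr F_bF_r$ for
$r\neq\bot$, and $(I-K^2)\omega_\bot=0$. So the protocol is correct with
receiving probability $p$. As in Lemma~\ref{lem:qubit}, $A=(1+s)/2=1-\eps$.

Let a cheating Bob prepare $\ket\Psi$, and parametrize $\|Q\Psi\|^2$ and
$\|(I-Q)\Psi\|^2$ as in \eqref{eq:param}. The masked value is uniform and
independent of $b$ and of his state, so he has to guess $b$. We may assume that
he uses a projective measurement $\{\Gamma_b\}$. The projector
$\Omega=\sum_bF_b\otimes\Gamma_b$ satisfies $\Omega Q\Omega=\theta\Omega$. Hence
\[
\|\Omega K\Psi\|\le\sqrt\theta\,\|Q\Psi\|+\sqrt{(1-\theta)m/s}\,\|(I-Q)\Psi\|
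=\frac{m+\eps g}{\sqrt{p(s+\eps g^2)}} .
\]
He succeeds with probability $\|\Omega K\Psi\|^2+(1-\|K\Psi\|^2)/d$, where
$\|K\Psi\|^2=(m+\eps g^2)/(s+\eps g^2)$. By \eqref{eq:id},
$D\le\sup_{g\ge0}R(g)$. Dividing $p$ and $\eps$ by $\lambda$ keeps $\theta$ and
divides $k$ by $\lambda$, so Lemma~\ref{lem:coin} completes the proof.
\end{proof}

\section{Relation with OT impossibility}
We now show that no protocol does better than the ones above.

\subsection{The final state of an arbitrary protocol}
We put the protocol in the standard purified form \cite{kitaev,abdr}. There are
private spaces $\mathcal A,\mathcal B$ and a message space $\mathcal M$, starting
in $\ket0\ket0\ket0$. The initial content of $\mathcal M$ is ignored. In round
$j=1,\dots,n$, Alice applies a unitary $U_j$ on $\mathcal A\otimes\mathcal M$
and then Bob applies a unitary $V_j$ on $\mathcal M\otimes\mathcal B$. Alice
creates her input in superposition and keeps a copy, which is read at the end by
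projectors $X_x$ on $\mathcal A$. Bob's output is read by projectors $\Pi_y$ and
$\Pi_\bot$ on $\mathcal B$. None of this changes what a cheater sees.

Let $\ket{\psi_j}$ be the honest state after round $j$, let $\psi=\proj{\psi_n}$,
and put $\Pi=\sum_{y\in\mathbb Z_d}\Pi_y$. We work with these positive operators
on $\mathcal A$:
\[
N=\Tr_{\mathcal{MB}}(\Pi\psi),\qquad E=\Tr_{\mathcal{MB}}(\Pi_\bot\psi),\qquad
\rho=N+E .
\]
Correctness gives $\Tr N=p$, $\Tr\rho=1$ and
$\Pi_y\ket{\psi_n}=X_y\Pi_y\ket{\psi_n}$. The last identity implies
\begin{equation}\label{eq:block}
N=\sum_xX_xNX_x .
\end{equation}
Finally let $\sigma_x=(dX_x-I)/(d-1)$, so that $\sum_x\sigma_x=0$.

\begin{lemma}\label{lem:kitaev}
For every $\delta>0$ there are positive operators $Y,S$ on $\mathcal A$ with
$Y\ge\sigma_x$ for all $x$, $S\ge N$, $S\ge E$, and
\[
\Tr Y\rho\le D+\delta,\qquad\Tr S\le A+\delta,\qquad
\Tr YS\le(D+\delta)(A+\delta).
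\]
\end{lemma}

\begin{proof}
This is Kitaev's argument, with a guess added at the end. The number $D$ is the
maximum of $\sum_x\Tr\sigma_x\tau_x$ over positive operators
$\rho_0,\dots,\rho_{n-1}$ on $\mathcal A\otimes\mathcal M$ and $\tau_x$ on
$\mathcal A$, subject to
\begin{gather*}
\Tr_{\mathcal M}\rho_0=\proj0,\qquad
\Tr_{\mathcal M}\rho_j=\Tr_{\mathcal M}U_j\rho_{j-1}U_j^\dagger\quad(0<j<n),\\
\sum_x\tau_x=\Tr_{\mathcal M}U_n\rho_{n-1}U_n^\dagger .
\end{gather*}
Indeed, every strategy of Bob gives such operators, where $\tau_x$ is Alice's
unnormalized state when he guesses $x$. Conversely, a Bob who holds a
purification can realize any feasible point, by Uhlmann's theorem and a final
measurement. The dual program minimizes $\bra0Y_0\ket0$ over Hermitian operators
on $\mathcal A$ with
\[
Y_{j-1}\otimes I\ge U_j^\dagger(Y_j\otimes I)U_j\quad(1\le j\le n),\qquad
Y_n\ge\sigma_x\quad(x\in\mathbb Z_d).
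\]
The primal is feasible, and $Y_j=(n-j+2)I$ is strictly feasible for the dual. So
there is no duality gap, and some solution has $\bra0Y_0\ket0\le D+\delta$.
Averaging over $x$ gives $Y_n\ge0$, and then every $Y_j$ is positive.

In the same way there are positive operators $Z_j$ on $\mathcal B$ with
$I\otimes Z_{j-1}\ge V_j^\dagger(I\otimes Z_j)V_j$, $Z_n\ge\Pi$,
$Z_n\ge\Pi_\bot$ and $\bra0Z_0\ket0\le A+\delta$. Since $Y_j$ and $Z_{j-1}$ are
positive,
\begin{align*}
\bra{\psi_j}Y_j\otimes I\otimes Z_j\ket{\psi_j}
&\le\bra{\psi_{j-1}}U_j^\dagger(Y_j\otimes I\otimes Z_{j-1})U_j\ket{\psi_{j-1}}\\
&\le\bra{\psi_{j-1}}Y_{j-1}\otimes I\otimes Z_{j-1}\ket{\psi_{j-1}} .
\end{align*}
The same holds with all the $Y_j$, or all the $Z_j$, replaced by $I$. Take
$Y=Y_n$ and $S=\Tr_{\mathcal{MB}}(Z_n\psi)$.
\end{proof}

Now suppose that $A\le1-\eps$. Fix $g\in[1,\sqrt2]$, and put
\[
c=g^2-1\in[0,1],\qquad T=c\rho+(1-c)S .
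\]
Since $c+(1-c)(1-\eps)=s+\eps g^2$, Lemma~\ref{lem:kitaev} gives
\begin{equation}\label{eq:upper}
\Tr YT\le(D+\delta)(s+\eps g^2+\delta).
\end{equation}
It remains to bound $\Tr YT$ from below.

For any POVM $\{M_i\}$ on $\mathcal A$, let $n_i=\Tr M_iN$, $e_i=\Tr M_iE$ and
$f_i=\min(n_i,e_i)$. Then $\Tr M_iS\ge\max(n_i,e_i)=n_i+e_i-f_i$. Inserting this
in $T$ and using $e_i\ge f_i$ gives the first inequality below, and summing over
$i$ gives the second:
\begin{equation}\label{eq:povm}
\Tr M_iT\ge n_i+cf_i,\qquad\sum_if_i\ge\eps-\delta .
\end{equation}
Also, the square root is concave, so for $n_i>0$ and $0\le f\le n_i$,
\begin{equation}\label{eq:chord}
\sqrt{n_i+cf}\ge\sqrt{n_i}+(g-1)\frac f{\sqrt{n_i}} .
\end{equation}
Indices with $n_i=0$ have $f_i=0$, and we drop them when applying
\eqref{eq:chord}.

\subsection{The bounds for one bit}
Let $d=2$ and $\sigma=\sigma_0=-\sigma_1$. This operator is unitary, and
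\eqref{eq:block} says that $\sigma N\sigma=N$. Thus, if $\{M_i\}$ is a POVM, so
is $\{M_i'\}=\{\sigma M_i\sigma\}$, and \emph{the two have the same numbers
$n_i$}.

\begin{lemma}\label{lem:fc}
Let $Y\ge\pm\sigma$ and $T\ge0$. There is a POVM $\{M_i\}$ with
\[
\Tr YT\ge\big\|\sqrt T\sigma\sqrt T\big\|_1=\sum_i\sqrt{\Tr M_iT\cdot\Tr M_i'T}.
\]
\end{lemma}

\begin{proof}
We have $\sqrt TY\sqrt T\ge\pm\sqrt T\sigma\sqrt T$. Taking the trace in an
eigenbasis of the right side gives the inequality. The theorem of Fuchs and
Caves \cite{fc} states that for positive $T,T'$ there is a POVM with
$\|\sqrt T\sqrt{T'}\|_1=\sum_i\sqrt{\Tr M_iT\cdot\Tr M_iT'}$. Apply it to
$T'=\sigma T\sigma$, whose square root is $\sigma\sqrt T\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take the POVM of Lemma~\ref{lem:fc}, and let $f_i$ and $f_i'$ belong to
$\{M_i\}$ and $\{M_i'\}$. By \eqref{eq:povm} and \eqref{eq:chord},
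\[
\Tr YT\ge\sum_i\Big(n_i+(g-1)(f_i+f_i')+(g-1)^2\frac{f_if_i'}{n_i}\Big).
\]
Since $(n_i-f_i)(n_i-f_i')\ge0$, we have
$f_if_i'/n_i\ge\max(0,f_i+f_i'-n_i)$. Using \eqref{eq:povm} for both POVMs,
\[
\Tr YT\ge p+2(g-1)(\eps-\delta)+(g-1)^2\max\big(0,2(\eps-\delta)-p\big).
\]
Combine this with \eqref{eq:upper} and let $\delta\to0$. As
$\max(0,2\eps-p)=\eps-k$, we get
\[
D(s+\eps g^2)\ge p+2(g-1)\eps+(g-1)^2(\eps-k)=m+\eps g^2-k(g-1)^2 .
\]
So $D\ge R(g)$ for every $g\in[1,\sqrt2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wrot}(b)]
Apply Lemma~\ref{lem:fc} to $\rho$, and let $\mu_i\le\nu_i$ be the numbers
$\Tr M_i\rho$ and $\Tr M_i'\rho$ in increasing order. Alice can run the purified
protocol and then perform either POVM. Her advantage is at most $v$, so
$l\nu_i\le n_i\le h\mu_i$. Hence $J=\sum_i\mu_i\ge p/h$, and whenever $\nu_i>0$,
\[
\sqrt{\mu_i\nu_i}-\mu_i=(\nu_i-\mu_i)\frac{\sqrt{\mu_i}}{\sqrt{\mu_i}+\sqrt{\nu_i}}
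\ge(\nu_i-\mu_i)\frac{\sqrt l}{\sqrt l+\sqrt h}.
\]
Since $\sum_i(\nu_i-\mu_i)=2(1-J)$, Lemmas \ref{lem:kitaev} and \ref{lem:fc} give
\[
D+\delta\ge\sum_i\sqrt{\mu_i\nu_i}\ge
1-(1-J)\frac{\sqrt h-\sqrt l}{\sqrt h+\sqrt l}\ge D_v
\]
for every $\delta>0$.
\end{proof}

\subsection{The bound for longer messages}
\begin{proof}[Proof of Theorem~\ref{thm:long}(b)]
The operator $G=((d-1)Y+I)/d$ is positive definite and satisfies $G\ge X_x$ for
all $x$. Thus $\|G^{-1/2}X_x\|\le1$, that is, $X_xG^{-1}X_x\le X_x$. By
\eqref{eq:block}, $\Tr NG^{-1}\le p$.

Let $\{M_i\}$ be the measurement in an eigenbasis of $G$, with eigenvalues
$z_i\ge1/d$. Then $\sum_in_i/z_i\le p$. Decrease the $f_i$, keeping them
nonnegative, until their sum is $\eps'=\max(0,\eps-\delta)$. The first
inequality of \eqref{eq:povm} remains true. The Cauchy--Schwarz inequality and
\eqref{eq:chord} give
\[
p\sum_iz_i(n_i+cf_i)\ge\Big(\sum_i\sqrt{n_i(n_i+cf_i)}\Big)^2
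\ge\big(p+(g-1)\eps'\big)^2 .
\]
Therefore
\[
\Big(1-\frac1d\Big)\Tr YT\ge\sum_i\Big(z_i-\frac1d\Big)(n_i+cf_i)
\ge\frac{(p+(g-1)\eps')^2}p-\frac{p+c\eps'}d .
\]
As $\delta\to0$, the right side tends to the left side of \eqref{eq:id}.
Together with \eqref{eq:upper}, this gives $D\ge R(g)$ for every
$g\in[1,\sqrt2]$.
\end{proof}

\subsection{The scope of the bounds}
For $g=\sqrt2$ we have $T=\rho$, and the proof of Theorem~\ref{thm:main}(b)
needs only two facts. One is $\sum_i\max(n_i,e_i)\le A$ for every POVM on
$\mathcal A$. The other is $\|\sqrt\rho\,\sigma\sqrt\rho\|_1\le D$, where the
left side is the trace distance between Bob's final states for the two values of
$x$. Both facts come from attacks that follow the purified protocol and change
only the last measurement. Such attacks cannot be detected. So for $p\le1/2$,
Corollary~\ref{cor:half} also gives the exact trade-off against the purified
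adversaries of \cite{hw}, and under the convention of \cite{cks} that any
detected cheater fails.

For $p>1/2$ we use the convention of Section~\ref{sec:def}, and we do not know
the optimum when a detected Bob is counted as failing. For $d\ge3$ we do not
determine the optimum at the values of $\theta$ left out of
Theorem~\ref{thm:long}(a). All our results concern a single, perfectly correct
run, and we make no claim about composition.

\end{document}
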